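\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pc}{\mathcal{P}_c}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\lf}{\leq_4}

\begin{document}
\title{On the comparison of Boolean, monotone and free convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Natural convolutions and convex orders}
By Muraki's classification \cite{Mur3}, noncommutative probability has five natural notions of independence: tensor, free, monotone, anti-monotone and Boolean. They give the classical convolution $\ast$, the free convolution $\boxplus$, the monotone convolution $\rhd$ with its reverse, and the Boolean convolution $\uplus$. For two measures with mean $0$, all these convolutions have the same first three moments. The fourth moment is the sum of the two fourth moments and $c$ times the product of the variances, where $c=2,3,4,6$ for $\uplus,\rhd,\boxplus,\ast$ respectively. One may ask for which other test functions the convolutions appear in this order. The moment formulas do not decide this, since their terms have both signs and they say little about a function such as $|x|^3$.

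\begin{defi}
A function $f\in C^2(\R)$ is \textit{$4$-convex} if $f''$ is convex. For probability measures $\mu,\nu$ with finite third absolute moments, we write $\mu\lf\nu$ if $\int f\,d\mu\le\int f\,d\nu$ for every $4$-convex $f$.
\end{defi}

A $4$-convex function dominates a cubic polynomial, so the integrals exist in $(-\infty,\infty]$. The functions $|x|^p$ $(p\ge3)$, $e^{sx}$ and $(x-t)_+^3$ are $4$-convex.

The free and classical convolutions were compared by Arizmendi and Johnston \cite{A-J} for logarithmic test functions. Hein\"avaara then solved the problem for this pair.

\begin{thm}[{\cite[Theorem 1.1]{Hei}}]\label{heina}
If $\mu$ and $\nu$ have compact supports, $f\in C^4(\R)$ and $f^{(4)}\ge0$, then $\int f\,d(\mu\boxplus\nu)\le\int f\,d(\mu\ast\nu)$.
\end{thm}

By mollification, this says that $\mu\boxplus\nu\lf\mu\ast\nu$. Kumar and Meka \cite{K-M} proved a related fourth-order trace inequality for an arbitrary pair of Hermitian matrices. Soong \cite{Soo1,Soo2} studied the preservation of higher-order convex orders by the additive and multiplicative free convolutions. His work, which uses subordination and higher-order potentials, is the closest to ours in method.

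These results concern tracial independences. They leave open the position of the other three natural convolutions, whose product states are not tracial. In this paper we determine it. We have not seen the question stated as a conjecture, and we know of no earlier answer.

\subsection{Main results}
The first theorem puts the natural convolutions in a single chain.

\begin{thm}\label{chain}
Let $\mu_1,\dots,\mu_n$ be probability measures with mean $0$ and finite third absolute moments. Then
\begin{equation}\label{eqchain}
\mu_1\uplus\cdots\uplus\mu_n\ \lf\ \mu_1\rhd\cdots\rhd\mu_n\ \lf\ \mu_1\boxplus\cdots\boxplus\mu_n\ \lf\ \mu_1\ast\cdots\ast\mu_n.
\end{equation}
\end{thm}

The first two inequalities are new, and the third comes from Theorem \ref{heina}. The order of the factors is arbitrary, so the anti-monotone convolution is included. In particular, the $L^p$ norms $(p\ge3)$ and the convex hulls of the supports increase along the chain. Hence any upper bound for the $L^p$ norm of a classical or free sum of centered variables, with $p\ge3$, holds for monotone and Boolean sums with the same constant. For two summands we also find the exact condition on the means, and the exact class of test functions.

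The method also gives the best constants in the Khintchine inequality for monotone independence, for every exponent. Let
\[
\gamma_p:=\sqrt2\left(\frac{\Gamma(\frac{p+1}{2})}{\sqrt\pi\,\Gamma(\frac p2+1)}\right)^{1/p}
\]
be the $L^p$ norm of the centered arcsine law with variance $1$.

\begin{thm}\label{khin}
Let $\varepsilon_1,\dots,\varepsilon_n$ be monotone independent, each with distribution $\frac12(\delta_{-1}+\delta_1)$. For real $a_1,\dots,a_n$, put $S=\sum a_j\varepsilon_j$ and $\sigma=(\sum a_j^2)^{1/2}$. Then
\[
\gamma_p\,\sigma\le\|S\|_p\le\sigma\quad(0<p\le2),\qquad
\sigma\le\|S\|_p\le\gamma_p\,\sigma\quad(2\le p<\infty),
\]
where $\|S\|_p$ is computed from the distribution of $S$. All the constants are optimal.
\end{thm}

In Haagerup's theorem for classical signs \cite{Haa}, the Gaussian ceases to be extremal for $p$ below about $1.847$. Theorem \ref{khin} shows that the monotone case has no such transition.

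All our comparisons rest on one observation. The relation $\mu\lf\nu$ holds whenever the difference of the two Cauchy transforms is a mixture of products of five Cauchy transforms. Such products are stable under composition with a reciprocal Cauchy transform, and they can be exhibited explicitly.

Section \ref{cones} sets up this calculus. In Section \ref{comp} we compare two summands and prove Theorem \ref{chain}. Section \ref{graphs} treats convolutions defined by weighted graphs, and shows that they increase with the weights when the graph is undirected. In Section \ref{id} we show that the Bercovici--Pata bijections also move a centered law upward in the chain. Theorem \ref{khin} is proved in Section \ref{seckhin}. In Section \ref{exas} we show by an example that the result of Section \ref{graphs} is false for directed graphs.

\section{Cones of generalized Stieltjes transforms}\label{cones}
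\subsection{Preliminaries}
Let $\Pc$ be the set of compactly supported probability measures on $\R$. We write $m(\mu)$ and $\sigma^2(\mu)$ for the mean and the variance, and we put
\[
G_\mu(z)=\int_\R\frac{\mu(dx)}{z-x},\qquad H_\mu=\frac1{G_\mu},\qquad K_\mu(z)=z-H_\mu(z).
\]
Let $\cH:=\{H_\lambda;\ \lambda\in\Pc\}$. The functions below are analytic near $\infty$, and it is enough to check identities there. We use the following known facts.

\begin{itemize}
\item[(F1)] For $\mu\in\Pc$ there is a compactly supported positive measure $\rho_\mu$ of mass $\sigma^2(\mu)$ such that
\[
K_\mu(z)=m(\mu)+\int_\R\frac{\rho_\mu(dx)}{z-x}.
\]
Conversely, every function of this form is $K_\mu$ for a unique $\mu\in\Pc$ \cite{Maa}.
\item[(F2)] $K_{\mu\uplus\nu}=K_\mu+K_\nu$ \cite{S-W}, and $H_{\mu\rhd\nu}=H_\mu\circ H_\nu$ \cite{Mur1}.
\item[(F3)] For $\mu,\nu\in\Pc$ there are subordination functions $\omega_1,\omega_2\in\cH$ with
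\[
G_{\mu\boxplus\nu}=G_\mu\circ\omega_1=G_\nu\circ\omega_2,\qquad \omega_1=z-K_\nu\circ\omega_2,\qquad \omega_2=z-K_\mu\circ\omega_1;
\]
see \cite{Bia,B-B}.
\item[(F4)] For $\lambda\in\Pc$ and $x\in\R$ we have $(H_\lambda-x)^{-1}=G_{\delta_x\rhd\lambda}$. The measure $\delta_x\rhd\lambda$ is an Aleksandrov--Clark measure of $\lambda$, that is, the spectral measure of a rank-one perturbation of norm $|x|$ \cite{Has}. Hence it is supported in $[-R-|x|,R+|x|]$ if $\lambda$ is supported in $[-R,R]$.
\end{itemize}
We also use the identity
\begin{equation}\label{GK}
G_\nu-G_\mu=G_\mu G_\nu\,(K_\nu-K_\mu),
\end{equation}
which follows from the definitions.

\subsection{The cones and the order}
\begin{defi}
For an integer $k\ge1$, let $\K_k$ be the convex cone of the functions
\[
\varphi(z)=\int_\R\frac{\pi(dt)}{(z-t)^k},
\]
where $\pi$ is a compactly supported finite positive measure. We call $\pi(\R)=\lim_{z\to\infty}z^k\varphi(z)$ the \textit{mass} of $\varphi$.
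\end{defi}

Thus $G_\mu\in\K_1$ for all $\mu\in\Pc$, and $K_\mu\in\K_1$ if $m(\mu)=0$. For a compactly supported finite positive measure $\rho$ and $H,\widetilde H\in\cH$, we put
\[
D_\rho[H,\widetilde H]:=\int_\R\frac{\rho(dx)}{(H-x)(\widetilde H-x)}.
\]
If $\varphi(z)=c+\int(z-x)^{-1}\rho(dx)$ with a constant $c$, then
\begin{equation}\label{dd}
\varphi\circ H-\varphi\circ\widetilde H=(\widetilde H-H)\,D_\rho[H,\widetilde H].
\end{equation}
The identity map, which belongs to $\cH$, is denoted by $z$. Part (2) of the next lemma is a classical property of generalized Stieltjes transforms.

\begin{lem}\label{calc}
$(1)$ If functions in $\K_k$ are analytic in a common domain $|z|>R$ and converge locally uniformly there, then the limit is in $\K_k$. In particular, $\K_k$ contains the integral of a continuous family of such functions against a finite positive measure on a compact interval. \\
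$(2)$ $\K_j\K_k\subset\K_{j+k}$. \\
$(3)$ If $\varphi\in\K_k$, then $-\varphi'\in\K_{k+1}$. \\
$(4)$ If $\varphi\in\K_k$ and $H\in\cH$, then $\varphi\circ H\in\K_k$. \\
$(5)$ $D_\rho[H,\widetilde H]$ belongs to $\K_2$ and has mass $\rho(\R)$.
\end{lem}
\begin{proof}
(1) The coefficient of $z^{-k-j}$ in $\varphi$ is $\binom{j+k-1}{j}\int t^j\pi(dt)$. Analyticity in $|z|>R$ therefore forces $\pi$ to be supported in $[-R,R]$. The masses converge, so the measures have a weakly convergent subsequence. Its limit represents the limit function. The statement on integrals follows by taking Riemann sums.

(2) If $\beta$ has the beta distribution with parameters $(j,k)$, then
\[
(z-s)^{-j}(z-t)^{-k}=E\big[(z-\beta s-(1-\beta)t)^{-j-k}\big].
\]
We integrate this in $s$ and $t$.

(3) This follows by differentiation under the integral.

(4), (5) By (F4) and (2), we have $(H-x)^{-k}\in\K_k$ and $(H-x)^{-1}(\widetilde H-x)^{-1}\in\K_2$. For $x$ in a compact set, these functions are analytic in a common neighborhood of $\infty$ and have mass $1$. Hence (1) applies.
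\end{proof}

\begin{lem}\label{order}
$(1)$ Let $\mu,\nu$ have finite third absolute moments. Then $\mu\lf\nu$ if and only if their first three moments agree and
\[
u(t):=\int_\R(x-t)_+^3\,(\nu-\mu)(dx)\ge0\quad\text{for all }t\in\R.
\]
$(2)$ Let $\mu,\nu\in\Pc$. Then $\mu\lf\nu$ if and only if $G_\nu-G_\mu\in\K_5$. In this case the representing measure $\pi$ is supported in the convex hull of the two supports, and
\begin{equation}\label{peano}
\int_\R f\,d\nu-\int_\R f\,d\mu=\frac1{24}\int_\R f^{(4)}d\pi\qquad(f\in C^4(\R)).
\end{equation}
\end{lem}
\begin{proof}
(1) The conditions are necessary, since cubic polynomials and $(x-t)_+^3$ are $4$-convex. Conversely, if $f$ is $4$-convex, the integral representation of the convex function $f''$ gives
\[
f(x)=q(x)+\int_{[0,\infty)}(x-t)_+^3\,\kappa(dt)+\int_{(-\infty,0)}(t-x)_+^3\,\kappa(dt),
\]
with a cubic polynomial $q$ and a positive measure $\kappa$. Since $(t-x)_+^3=(x-t)_+^3-(x-t)^3$, Tonelli's theorem gives the inequality for $f$.

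(2) Suppose that $G_\nu-G_\mu=\int(z-t)^{-5}\pi(dt)$. Comparing the coefficients of $z^{-j-1}$, we obtain (\ref{peano}) for $f(x)=x^j$, and then for $f\in C^4(\R)$ by approximation. Mollification shows that $\mu\lf\nu$.

Conversely, let $\mu\lf\nu$. Then $u\ge0$, and $u$ vanishes outside the convex hull of the supports. Taylor's formula gives $\int f\,d(\nu-\mu)=\frac16\int f^{(4)}(t)u(t)\,dt$. For $f(x)=(z-x)^{-1}$, this is the required representation with $\pi(dt)=4u(t)\,dt$. The measure $\pi$ is unique, because its moments are determined.
\end{proof}

The two arguments of the monotone convolution behave differently.

\begin{prop}\label{slots}
Let $\mu,\mu',\nu,\nu',\lambda\in\Pc$. \\
$(1)$ If $\mu\lf\mu'$, then $\mu\rhd\lambda\lf\mu'\rhd\lambda$. \\
$(2)$ If $K_{\nu'}-K_\nu\in\K_3$, then $\mu\rhd\nu\rhd\lambda\lf\mu\rhd\nu'\rhd\lambda$.
\end{prop}
\begin{proof}
(1) We have $G_{\mu'\rhd\lambda}-G_{\mu\rhd\lambda}=(G_{\mu'}-G_\mu)\circ H_\lambda$, which is in $\K_5$ by Lemma \ref{calc} (4).

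(2) By (\ref{dd}), $G_{\mu\rhd\nu'}-G_{\mu\rhd\nu}=(K_{\nu'}-K_\nu)\,D_\mu[H_{\nu'},H_\nu]\in\K_3\K_2\subset\K_5$. Now we apply (1).
\end{proof}

\section{Comparison of the natural convolutions}\label{comp}
\subsection{Two summands}
\begin{lem}\label{ident}
For $\mu,\nu\in\Pc$, and with $\omega_1,\omega_2$ as in {\rm(F3)}, we have
\begin{align}
G_{\mu\rhd\nu}-G_{\mu\uplus\nu}&=K_\nu\cdot D_{\rho_\mu}[H_\nu,z]\cdot G_{\mu\rhd\nu}\,G_{\mu\uplus\nu},\label{BM}\\
G_{\mu\boxplus\nu}-G_{\mu\rhd\nu}&=(K_\mu\circ\omega_1)\cdot D_{\rho_\nu}[\omega_2,z]\cdot D_\mu[\omega_1,H_\nu].\label{MF}
\end{align}
\end{lem}
\begin{proof}
By (F2), $K_{\mu\rhd\nu}=K_\nu+K_\mu\circ H_\nu$. Hence (\ref{dd}) gives
\[
K_{\mu\rhd\nu}-K_{\mu\uplus\nu}=K_\mu\circ H_\nu-K_\mu=K_\nu\,D_{\rho_\mu}[H_\nu,z],
\]
and (\ref{BM}) follows from (\ref{GK}). For (\ref{MF}), we use (\ref{dd}) twice:
\begin{align*}
G_\mu\circ\omega_1-G_\mu\circ H_\nu&=(H_\nu-\omega_1)\,D_\mu[\omega_1,H_\nu],\\
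H_\nu-\omega_1=K_\nu\circ\omega_2-K_\nu&=(z-\omega_2)\,D_{\rho_\nu}[\omega_2,z].
\end{align*}
Finally, $z-\omega_2=K_\mu\circ\omega_1$.
\end{proof}

\begin{thm}\label{two}
Let $\mu,\nu\in\Pc$. \\
$(1)$ $\mu\uplus\nu\lf\mu\rhd\nu$ if and only if $m(\nu)\sigma^2(\mu)=0$. \\
$(2)$ $\mu\rhd\nu\lf\mu\boxplus\nu$ if and only if $m(\mu)\sigma^2(\nu)=0$. \\
When one of these inequalities holds, the corresponding measure $\pi$ in {\rm(\ref{peano})} has mass $\sigma^2(\mu)\sigma^2(\nu)$. In particular, the two sides coincide only if $\mu$ or $\nu$ is a delta measure.
\end{thm}
\begin{proof}
(1) The coefficient of $z^{-4}$ on the right side of (\ref{BM}) is $m(\nu)\sigma^2(\mu)$. This is the difference of the third moments, so it must vanish if the inequality holds. If $\sigma^2(\mu)=0$, the right side of (\ref{BM}) is $0$. If $m(\nu)=0$, then $K_\nu\in\K_1$, and the right side belongs to $\K_1\K_2\K_1\K_1\subset\K_5$. Its mass is $\sigma^2(\nu)\sigma^2(\mu)$. Lemma \ref{order} finishes the proof.

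(2) The coefficient of $z^{-4}$ in (\ref{MF}) is $m(\mu)\sigma^2(\nu)$. If $\sigma^2(\nu)=0$, the right side is $0$. If $m(\mu)=0$, then $K_\mu\circ\omega_1\in\K_1$ by Lemma \ref{calc} (4). The right side then belongs to $\K_1\K_2\K_2\subset\K_5$, and it has mass $\sigma^2(\mu)\sigma^2(\nu)$.
\end{proof}

The class of test functions in this theorem cannot be enlarged.

\begin{prop}\label{nec}
Let $f\in C^4(\R)$. Each of the following conditions is equivalent to $f^{(4)}\ge0$.
\begin{itemize}
\item[$(1)$] $\int f\,d(\mu\uplus\nu)\le\int f\,d(\mu\rhd\nu)$ for all $\mu,\nu\in\Pc$ with $m(\nu)=0$.
\item[$(2)$] $\int f\,d(\mu\rhd\nu)\le\int f\,d(\mu\boxplus\nu)$ for all $\mu,\nu\in\Pc$ with $m(\mu)=0$.
\end{itemize}
\end{prop}
\begin{proof}
Sufficiency is Theorem \ref{two}. For necessity, fix $x\in\R$ and let $0<\epsilon\le1$. We define $\mu$ and $\nu$ by
\[
K_\mu=x+\frac\epsilon{z-x},\ \ K_\nu=\frac\epsilon{z-x}\quad\text{in case (1)},\qquad
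K_\mu=\frac\epsilon z,\ \ K_\nu=x+\frac\epsilon{z-x}\quad\text{in case (2)}.
\]
Let $\epsilon\to0$, with $z$ in the upper half plane. In case (1), $H_\nu\to z$, and both Cauchy transforms on the right side of (\ref{BM}) tend to $(z-x)^{-1}$. In case (2), the equations in (F3) and the inequalities $\operatorname{Im}\omega_j\ge\operatorname{Im}z$ give $\omega_1\to z-x$ and $\omega_2\to z$. Moreover, $H_\nu\to z-x$ and $\mu\to\delta_0$.

In both cases, $\epsilon^{-2}$ times the difference of the Cauchy transforms tends to $(z-x)^{-5}$. The probability measures $\epsilon^{-2}\pi$ are supported in a fixed interval, so they converge weakly to $\delta_x$. Now (\ref{peano}) gives $f^{(4)}(x)\ge0$.
\end{proof}

\subsection{Several summands}
\begin{proof}[Proof of Theorem \ref{chain}]
\textit{Step 1.} We first assume that the supports are compact. Put $\lambda_j=\mu_{j+1}\rhd\cdots\rhd\mu_n$ and $\lambda_n=\delta_0$. These measures have mean $0$. Iterating $K_{\mu\rhd\nu}=K_\nu+K_\mu\circ H_\nu$ and using (\ref{dd}), we obtain
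\[
K_{\mu_1\rhd\cdots\rhd\mu_n}-K_{\mu_1\uplus\cdots\uplus\mu_n}
=\sum_{j=1}^n\big(K_{\mu_j}\circ H_{\lambda_j}-K_{\mu_j}\big)
=\sum_{j=1}^nK_{\lambda_j}D_{\rho_{\mu_j}}[H_{\lambda_j},z]\in\K_3.
\]
The first inequality in (\ref{eqchain}) follows from (\ref{GK}) and Lemma \ref{order}.

The second follows by induction on $n$. Indeed, Proposition \ref{slots} (1) and Theorem \ref{two} (2) give
\[
(\mu_1\rhd\cdots\rhd\mu_{n-1})\rhd\mu_n\lf(\mu_1\boxplus\cdots\boxplus\mu_{n-1})\rhd\mu_n\lf\mu_1\boxplus\cdots\boxplus\mu_n.
\]
The third follows by induction from Theorem \ref{heina}, since classical convolution preserves $\lf$.

\textit{Step 2.} In the general case, let $X_j$ be classically independent random variables with laws $\mu_j$, and let $X=\sum X_j$. Let $\mu_j^N$ be the law of the conditional expectation of $X_j$ with respect to a finite $\sigma$-field, where these $\sigma$-fields increase to $\sigma(X_j)$ as $N\to\infty$. Then $\mu_j^N\in\Pc$ has mean $0$ and converges weakly to $\mu_j$.

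Let $\nu^N$ be any of the four convolutions of $\mu_1^N,\dots,\mu_n^N$. The function $(|x|-R)_+^3$ is both convex and $4$-convex for $R>0$. By Step 1 and Jensen's inequality,
\[
\int_\R(|x|-R)_+^3\,\nu^N(dx)\le E\big[(|X|-R)_+^3\big].
\]
The right side tends to $0$ as $R\to\infty$. Thus $|x|^3$ is uniformly integrable with respect to the measures $\nu^N$.

All four convolutions are weakly continuous. For $\boxplus$, see \cite{B-V}. For $\uplus$ and $\rhd$, this follows from (F2), because weak convergence of probability measures is equivalent to locally uniform convergence of their reciprocal Cauchy transforms \cite{Maa}. Consequently the conditions of Lemma \ref{order} (1) pass to the limit.
\end{proof}

\section{Convolutions defined by weighted graphs}\label{graphs}
Let $\mu_1,\dots,\mu_n\in\Pc$ have mean $0$, and let $W=(w_{ij})$ be an $n\times n$ matrix with nonnegative entries. We consider the system
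\begin{equation}\label{sys}
k_i=K_{\mu_i}\Big(z-\sum_{j=1}^nw_{ij}k_j\Big),\qquad1\le i\le n.
\end{equation}

\begin{lem}\label{exist}
For $|z|$ large, {\rm(\ref{sys})} has a unique solution with $|k_i|\le1$ for all $i$. It depends smoothly on $W$, and $k_i\in\K_1$. For $W$ in a bounded set, these statements hold in a common neighborhood of $\infty$.
\end{lem}
\begin{proof}
We have $K_{\mu_i}=O(z^{-1})$ and $K_{\mu_i}'=O(z^{-2})$. For $|z|>R$ with $R$ large, the right side of (\ref{sys}) is therefore a strict contraction of the closed unit polydisc, uniformly for bounded $W$. This gives existence and uniqueness, and the implicit function theorem gives smoothness.

If all $k_j$ are in $\K_1$, then $z-\sum_jw_{ij}k_j\in\cH$ by (F1). The right side of (\ref{sys}) is then in $\K_1$ by Lemma \ref{calc} (4). We iterate from $k_j=0$ and apply Lemma \ref{calc} (1).
\end{proof}

By (F1), there is a unique $\mu_W\in\Pc$ with $K_{\mu_W}=k_1+\cdots+k_n$. If $W$ is the adjacency matrix of a directed graph without loops, $\mu_W$ is the mixture of the Boolean, monotone and free convolutions studied in \cite{J-L,J-O-W}. The empty graph gives $\uplus$, a total order gives $\rhd$, and the complete graph gives $\boxplus$.

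\begin{thm}\label{graph}
$(1)$ For every $W$, we have $\mu_1\uplus\cdots\uplus\mu_n\lf\mu_W$. \\
$(2)$ If $W$ and $W'$ are symmetric and $w_{ij}\le w'_{ij}$ for all $i,j$, then $\mu_W\lf\mu_{W'}$.
\end{thm}
\begin{proof}
Put $\omega_i=z-\sum_jw_{ij}k_j\in\cH$. By (\ref{GK}) and Lemma \ref{order}, it is enough to show in each case that the difference of the functions $K$ lies in $\K_3$.

(1) By (\ref{dd}), $k_i-K_{\mu_i}=\big(\sum_jw_{ij}k_j\big)D_{\rho_{\mu_i}}[\omega_i,z]\in\K_3$. We sum over $i$.

(2) Put $E=W'-W$ and $W_t=W+tE$ for $0\le t\le1$. Let $k$ be the solution of (\ref{sys}) for $W_t$, written as a column vector. Let $\Sigma$ be the diagonal matrix with entries $-K_{\mu_i}'(\omega_i)$, and let $\mathbf 1=(1,\dots,1)^T$. Differentiation of (\ref{sys}) gives
\[
(I-\Sigma W_t)\,\partial_zk=-\Sigma\mathbf 1,\qquad(I-\Sigma W_t)\,\partial_tk=\Sigma Ek.
\]
For $|z|$ large, the matrix $M=(I-\Sigma W_t)^{-1}\Sigma=\Sigma+\Sigma W_t\Sigma+\cdots$ is symmetric, because $W_t$ is. Since $M\mathbf 1=-\partial_zk$, we obtain
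\[
\partial_tK_{\mu_{W_t}}=\mathbf 1^TMEk=(M\mathbf 1)^TEk=\sum_{i,j}E_{ij}\,(-\partial_zk_i)\,k_j.
\]
The entries $E_{ij}$ are nonnegative, $-\partial_zk_i\in\K_2$ and $k_j\in\K_1$. Hence the right side is in $\K_3$, and so is its integral over $[0,1]$.
\end{proof}

\begin{rem}
For $n=1$ and $W=(t)$, the measure $\mu_W$ is $\mathbb B_t(\mu_1)=(\mu_1^{\boxplus(1+t)})^{\uplus1/(1+t)}$, the image of $\mu_1$ under the Belinschi--Nica semigroup \cite{B-N}. Thus $\mathbb B_t(\mu)$ increases with $t$ in the order $\lf$ for every centered $\mu\in\Pc$.
\end{rem}

\section{Infinitely divisible distributions}\label{id}
Let $\rho$ be a compactly supported finite positive measure, and put $K(z)=\int(z-x)^{-1}\rho(dx)$. We associate with $\rho$ four infinitely divisible distributions with mean $0$ and variance $\rho(\R)$.
\begin{itemize}
\item The Boolean law $B(\rho)$ is defined by $K_{B(\rho)}=K$.
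\item The monotone law $M(\rho)$ has reciprocal Cauchy transform $H_1$, where $\partial_tH_t=-K\circ H_t$ and $H_0=z$. Each $H_t$ belongs to $\cH$ \cite{Mur1}.
\item The free law $F(\rho)$ has reciprocal Cauchy transform $F_1$, where $F_t\in\cH$ solves $F_t+tK\circ F_t=z$ \cite{Maa}.
\item The classical law $C(\rho)$ has Fourier transform $\exp\int(e^{iux}-1-iux)x^{-2}\rho(dx)$.
\end{itemize}
These laws correspond to each other under the Bercovici--Pata bijections \cite{B-P} and their monotone analogue \cite{Has}.

\begin{thm}\label{bp}
$B(\rho)\lf M(\rho)\lf F(\rho)\lf C(\rho)$. Moreover, $K_{M(\rho)}-K_{B(\rho)}\in\K_3$.
\end{thm}
\begin{proof}
For $0\le t\le1$, the functions $H_t$ and $F_t$ are analytic in a common domain $|z|>R$ and smooth in $t$. By Lemma \ref{calc},
\[
z-H_t=\int_0^tK\circ H_s\,ds\in\K_1,\qquad z-F_t=tK\circ F_t\in\K_1.
\]
It follows from (\ref{dd}) that
\begin{equation}\label{k3}
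K\circ H_t-K\in\K_3,\qquad K\circ F_t-K\in\K_3.
\end{equation}
Hence $K_{M(\rho)}-K_{B(\rho)}=\int_0^1(K\circ H_t-K)\,dt\in\K_3$. With (\ref{GK}), this gives the first inequality.

For the second, put $g_t=1/F_t\in\K_1$. The equation for $F_t$ gives $\partial_tg_t=-(K\circ F_t)\,g_t'$. The function $g_t\circ H_{1-t}$ equals $G_{M(\rho)}$ at $t=0$ and $G_{F(\rho)}$ at $t=1$, and
\[
\partial_t(g_t\circ H_{1-t})=\big[(-g_t')\,(K\circ F_t-K)\big]\circ H_{1-t}.
\]
This is in $\K_5$ by (\ref{k3}) and Lemma \ref{calc}. We integrate over $[0,1]$.

For the third, Theorem \ref{chain} gives $F(\rho)=F(\rho/n)^{\boxplus n}\lf F(\rho/n)^{\ast n}$. The free cumulant of $F(\rho/n)$ of order $j\ge2$ is $n^{-1}\int x^{j-2}\rho(dx)$. Its classical cumulant of order $j$ differs from this by $O(n^{-2})$. Hence all moments of $F(\rho/n)^{\ast n}$ converge to those of $C(\rho)$, which is determined by its moments. The conditions of Lemma \ref{order} (1) therefore pass to the limit.
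\end{proof}

Every centered $\mu\in\Pc$ equals $B(\rho_\mu)$. Replacing the factors one at a time by means of Proposition \ref{slots} (2), we obtain the following.

\begin{cor}\label{acc}
If $\mu_1,\dots,\mu_n\in\Pc$ have mean $0$, then
\[
\mu_1\rhd\cdots\rhd\mu_n\lf M(\rho_{\mu_1})\rhd\cdots\rhd M(\rho_{\mu_n}).
\]
\end{cor}

\section{The monotone Khintchine inequality}\label{seckhin}
Put $b_a=\frac12(\delta_{-a}+\delta_a)$, so that $H_{b_a}(z)=z-a^2/z$ and $\rho_{b_a}=a^2\delta_0$. Let $\alpha_t$ be the centered arcsine law with variance $t$. It is supported on $[-\sqrt{2t},\sqrt{2t}]$, and $H_{\alpha_t}(z)=\sqrt{z^2-2t}$. Hence $M(t\delta_0)=\alpha_t$ and $\alpha_s\rhd\alpha_t=\alpha_{s+t}$.

If $\lambda$ is symmetric, then $H_\lambda(iy)=ih_\lambda(y)$ with $h_\lambda(y)>0$ for $y>0$, and
\begin{equation}\label{imag}
\int_\R\frac{\lambda(dx)}{x^2+y^2}=\frac1{y\,h_\lambda(y)}.
\end{equation}

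\begin{proof}[Proof of Theorem \ref{khin}]
The distribution of $S$ is $\lambda=b_{a_1}\rhd\cdots\rhd b_{a_n}$. It is symmetric and has variance $\sigma^2$. The bounds with constant $1$ are H\"older's inequality, and they are attained for $n=1$. It remains to compare $\lambda$ with $\alpha:=\alpha_{\sigma^2}$.

\textit{Case $p\ge3$.} Corollary \ref{acc} gives $\lambda\lf\alpha$, and $|x|^p$ is $4$-convex.

\textit{Case $0<p<4$.} As in the classical case \cite{Haa}, we use an integral representation of $|x|^p$. We have $h_{b_a}(y)^2=(y+a^2/y)^2\ge y^2+2a^2$. Composing these inequalities, we get $h_\lambda(y)^2\ge y^2+2\sigma^2=h_\alpha(y)^2$. By (\ref{imag}),
\begin{equation}\label{res}
\int_\R\frac{\lambda(dx)}{x^2+y^2}\le\int_\R\frac{\alpha(dx)}{x^2+y^2}\qquad(y>0).
\end{equation}
With positive constants $c_p$, scaling gives
\begin{align}
|x|^p&=c_p\int_0^\infty\Big(1-\frac{y^2}{x^2+y^2}\Big)y^{p-1}dy&&(0<p<2),\notag\\
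|x|^p&=c_p\int_0^\infty\Big(x^2-y^2+\frac{y^4}{x^2+y^2}\Big)y^{p-3}dy&&(2<p<4).\label{rep}
\end{align}
The brackets equal $x^2/(x^2+y^2)$ and $x^4/(x^2+y^2)$, so Tonelli's theorem applies. The variances of $\lambda$ and $\alpha$ agree. Thus (\ref{res}) gives $\|S\|_p\ge\gamma_p\sigma$ for $0<p<2$, and $\|S\|_p\le\gamma_p\sigma$ for $2<p<4$. For $p=2$ there is equality.

\textit{Optimality.} Take $a_j=n^{-1/2}$. By the monotone central limit theorem \cite{Mur2}, $\lambda$ converges weakly to $\alpha_1$. Since $\lambda\lf\alpha_1$, the test functions $(\pm x-\sqrt2)_+^3$ show that $\lambda$ is supported in $[-\sqrt2,\sqrt2]$. Hence $\|S\|_p\to\gamma_p$ for every $p>0$.
\end{proof}

\section{Examples}\label{exas}
\begin{exa}
Let $\mu=\nu=b_1$. Then $\mu\uplus\nu=b_{\sqrt2}$, $\mu\boxplus\nu=\alpha_2$ and $\mu\ast\nu=\frac12\delta_0+\frac12b_2$. The measure $\mu\rhd\nu$ has four atoms, at $(\pm1\pm\sqrt5)/2$. In the order of (\ref{eqchain}), the third absolute moments are
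\[
2\sqrt2\ <\ \frac7{\sqrt5}\ <\ \frac{32}{3\pi}\ <\ 4.
\]
\end{exa}

In view of Theorems \ref{chain} and \ref{graph}, one might expect that adding any directed edge increases $\mu_W$. This is not so.

\begin{exa}\label{counter}
Let $n=4$, $\mu_1=\mu_2=b_{\sqrt\epsilon}$ and $\mu_3=b_1$, and define $\mu_4$ by $K_{\mu_4}(z)=L^2z/(z^2-L^2)$. Let $W$ have the single nonzero entry $w_{32}=1$. Let $W'$ have in addition the entry $w'_{21}=1$. We show that
\[
\Delta:=\int_\R|x|^3\,d\mu_{W'}-\int_\R|x|^3\,d\mu_W<0
\]
when $\epsilon$ is small and $L$ is large.

Both measures are symmetric and have the same variance. We write $k_j(iy)=-i\kappa_j(y)$ for $W$, and use primes for the corresponding quantities for $W'$. By (\ref{sys}),
\begin{gather*}
\kappa_1=\kappa_1'=\kappa_2=\frac\epsilon y,\qquad\kappa_2'=\frac{\epsilon y}{y^2+\epsilon},\qquad\kappa_4=\kappa_4'=\frac{L^2y}{L^2+y^2},\\
\kappa_3=\frac1{y+\kappa_2},\qquad\kappa_3'=\frac1{y+\kappa_2'}.
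\end{gather*}
For $h=y+\sum\kappa_j$ and $h'=y+\sum\kappa_j'$, we find
\[
h-h'=(\kappa_2-\kappa_2')(1-\kappa_3\kappa_3')=\frac{\epsilon^2\,(1-\kappa_3\kappa_3')}{y(y^2+\epsilon)}.
\]
Now (\ref{imag}) and (\ref{rep}), in which $c_3=2/\pi$, give
\[
\frac\Delta{\epsilon^2}=\frac2\pi\int_0^\infty\frac{y^2}{y^2+\epsilon}\cdot\frac{1-\kappa_3\kappa_3'}{hh'}\,dy.
\]
We have $h\ge\max(2,y,\kappa_3)$ and $\kappa_3\le1/y$, and the same holds with primes. The integrand is therefore at most $2\min(1,y^{-2})$ in absolute value. As $\epsilon\to0$ and $L\to\infty$, dominated convergence gives
\[
\frac\Delta{\epsilon^2}\longrightarrow\frac2\pi\int_0^\infty\frac{y^2-1}{(2y^2+1)^2}\,dy=-\frac1{4\sqrt2}.
\]
Thus the symmetry assumption in Theorem \ref{graph} (2) cannot be dropped.
\end{exa}

\begin{rem}
Theorems \ref{chain} and \ref{graph} show that $\mu_W\lf\mu_1\boxplus\cdots\boxplus\mu_n$ for every total order and for every undirected graph without loops. We do not know whether this holds for every directed graph without loops.
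\end{rem}

\end{document}
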